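\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Rank two commutators and Cremona equivalence]{Rank two commutators and Cremona equivalence of stable bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a conjugacy class of matrices of the form ``scalar plus rank at most two''. We show that the unimodular automorphisms of the affine plane act infinitely transitively on irreducible pairs of matrices with commutator in this class, and that transitivity fails in rank three. It follows that all stable rank two bundles on $\PP^2$ with $c_1=0$ and a given $c_2$ are Cremona equivalent.
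\end{abstract}
\maketitle

\section{Introduction}

Polynomial automorphisms of the plane can be evaluated on pairs of matrices, and those of Jacobian one do not change the commutator. We ask when the commutator is the only invariant. The answer is known for sufficiently general pairs, so the problem is whether every pair can be moved into general position. We work over $\CC$. A pair of $n\times n$ matrices, $n\geqslant 2$, is \emph{irreducible} if it has no common invariant subspace other than $0$ and $\CC^n$.

\begin{definition}
Let $\K$ be the conjugacy class of an $n\times n$ matrix $C$. Its \emph{defect} is $\min_{\lambda\in\CC}\rk(C-\lambda)$. We write $R(\K)$ for the variety of irreducible pairs $(X,Y)$ with $[X,Y]\in\K$, and put $\M(\K)=R(\K)/GL_n$.
\end{definition}

Defect one gives the Calogero--Moser spaces~\cite{Wil}. Defect two gives the symplectic reductions of the moduli spaces of framed $SU(2)$-instantons, on ordinary $\mathbb R^4$ for $\lambda=0$ and on noncommutative $\mathbb R^4$ for $\lambda\ne0$; see~\cite{BP}.

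\begin{definition}
The group $G$ is generated by the \emph{shears}
$$
(X,Y)\mapsto(X+p(Y),Y),\qquad (X,Y)\mapsto(X,Y+q(X)),
$$
where $p$ and $q$ are polynomials.
\end{definition}

This is the group of automorphisms of the affine plane with Jacobian one, and also the automorphism group of the first Weyl algebra; see~\cite{BW}. It contains $SL_2$, in particular the map $(X,Y)\mapsto(Y,-X)$, and it acts on every $\M(\K)$.

Artamkin~\cite{Art1} studied this action for general and for symmetric pairs. He showed that the commutator is the only invariant on an open set where $X$ is semisimple. Lemma~\ref{Artamkin} below gives the precise form of this result that we use. In defect one the assumption on $X$ is removed by a lemma of Shiota \cite[Lemma~5.6]{Wil}, and the action is well understood.

\begin{theorem}[\cite{BW,BEE,Kuy}]
The group $G$ acts on each Calogero--Moser space \emph{infinitely transitively}, that is, transitively on $m$-tuples of distinct points for every~$m$.
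\end{theorem}

Here $m=1$ is due to Berest and Wilson, $m=2$ to Berest, Eshmatov and Eshmatov, and the general case to Kuyumzhiyan. In defect two, for $\lambda\neq0$, Bielawski and Pidstrygach~\cite{BP} proved transitivity on the framed moduli space for a larger group, which changes the commutator. Their result does not describe the orbits of $G$.

We determine these orbits in Theorem~\ref{Main}$a)$: the action on $\M(\K)$ is infinitely transitive for every class of defect at most two. By Theorem~\ref{Main}$c)$ the bound two is sharp. In defect three an orbit may miss the pairs with simple spectrum altogether, and in defect six the number of orbits in one $\M(\K)$ is unbounded.

The case $\lambda=0$ has a consequence for vector bundles.

\begin{definition}
A birational map $\varphi$ of $\PP^2$ \emph{carries} a vector bundle $E$ to a vector bundle $E'$ if $\pi^*E\cong\pi'^*E'$ for some smooth projective surface $S$ and birational morphisms $\pi,\pi'\colon S\to\PP^2$ with $\pi'=\varphi\pi$. We then call $E$ and $E'$ \emph{Cremona equivalent}.
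\end{definition}

This relation is compatible with composition of maps and with tensor operations. The bundle $E'=\pi'_*\pi^*E$ is determined by $E$ and $\varphi$. Artamkin~\cite{Art2} showed that birational maps of rational surfaces induce birational maps of moduli spaces of stable bundles with $c_1=0$; see also Gizatullin~\cite{Giz}. Theorem~\ref{Main}$b)$ says that in rank two each such moduli space on $\PP^2$ is a single equivalence class.

The main new step is Lemma~\ref{Simple}, the analogue of Shiota's lemma in defect two. If a multiple eigenvalue persists along an orbit, first order perturbation theory forces a family of $2\times2$ matrices to have a common eigenvector, and this vector generates an invariant subspace. To pass from one point to several, we separate spectra and apply the Chinese remainder theorem, as in~\cite{Kuy}.

\section{Geometry of matrix pairs and of the associated bundles}

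By the \emph{orbit} of a tuple of pairs we mean its orbit under the diagonal action of $G$ together with independent conjugation of each pair. Orbits of a group generated by connected algebraic subgroups are irreducible and locally closed \cite[Prop.~1.3]{AFKKZ}. In particular, two orbits with the same closure coincide.

The \emph{Jordan type} of a matrix is its Jordan form with the values of the distinct eigenvalues left unspecified. The matrices of a given type form a smooth locally closed variety. Its tangent space at $X$ is spanned by $[\mathfrak{gl}_n,X]$ and the spectral projectors of $X$; see~\cite{Arn}. For the orbit $\Omega$ of a pair, let $\Omega^\circ$ be the dense open subset where $X$ has the Jordan type that is generic on~$\Omega$.

\begin{lemma}\label{Trace}
Let $(X,Y)\in\Omega^\circ$, and let $N$ be a nilpotent matrix commuting with $X$. Then for all polynomials $q$ and all $k\geqslant0$
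\begin{equation}\label{eq:trace}
\tr\bigl(NY(q(X)Y)^k\bigr)=0.
\end{equation}
\end{lemma}

\begin{proof}
The pair $(X+t(Y+q(X))^k,\,Y+q(X))$ lies in $\Omega^\circ$ for small $t$. The matrix $N$ is orthogonal, under the trace form, to the tangent space described above. Hence $\tr N(Y+q(X))^k=0$ for all $q$ and $k$.

Suppose that $Q=q(X)$ is invertible. Then $Q^{-1}$ is a polynomial in $X$, and for small $t\ne0$ the matrix $(Q^{-1}-tY)^{-1}$ is a polynomial in $Y-t^{-1}Q^{-1}$. So it is orthogonal to $N$. Expanding in $t$ gives $\tr\bigl(NQY(QY)^kQ\bigr)=0$. Replacing $N$ by $Q^{-1}NQ^{-1}$, we get~\eqref{eq:trace}. The case of arbitrary $q$ follows by continuity.
\end{proof}

We call an irreducible pair, and its orbit, \emph{regular} if $X$ has simple spectrum on~$\Omega^\circ$.

\begin{lemma}\label{Simple}
If $\K$ has defect at most two, then every pair in $R(\K)$ is regular.
\end{lemma}

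\begin{proof}
Write $C=[X,Y]=\lambda-IJ$, where $I\colon W\to\CC^n$ is injective, $J\colon\CC^n\to W$ is surjective and $\dim W\leqslant2$. For a matrix $U$ put $\widehat U=JUI\in\End W$. Let $\Gamma$ be the orbit of our pair under $G$ alone. The data $C,I,J$ are constant on $\Gamma$, and $\Gamma^\circ=\Gamma\cap\Omega^\circ$ is dense and open in $\Gamma$. Assume that the pair is not regular.

\smallskip
Step 1. Take $(X,Y)\in\Gamma^\circ$, and shift $X$ by a scalar so that $0$ is a multiple eigenvalue. We claim that there are a column $v$ and a row $v^*$ with
\begin{equation}\label{eq:v}
Xv=0,\quad v^*X=0,\quad v^*v=0,\quad Jv\ne0,\quad v^*I\ne0.
\end{equation}
Let $e$ be the spectral projector of $X$ at $0$.

First let $L=\ker X\cap\im X$ be nonzero, and suppose that $JL=0$. Then $XYv=Cv=\lambda v$ for $v\in L$. Identity~\eqref{eq:trace} with $N=q(X)=eX$ shows that $eXY$ is nilpotent. Since $eXYv=\lambda v$, we get $\lambda=0$, and so $YL\subset\ker X$. For $v\in L$ and any row $v^*$ with $v^*X=0$, the matrix $N=vv^*$ is nilpotent and commutes with $X$. Thus $v^*Yv=0$, which means that $YL\subset\im X$. So $L$ is a proper invariant subspace, a contradiction. Hence some $v\in L$ has $Jv\neq0$. The transposed argument gives $v^*$ with $v^*X=0$ and $v^*I\neq0$. Finally $v^*v=0$, because $v\in\im X$.

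Now let $L=0$. Then $\ker X=\im e$ has dimension at least two, and $eCe=0$, that is, $eIJe=\lambda e$. If $Je=0$, then $\lambda=0$ and $\ker X$ is invariant. This is impossible, as $X\ne0$. Thus $Je\ne0$, and likewise $eI\ne0$. The first three equations in~\eqref{eq:v} define an irreducible quadric in the product of the right and left kernels of $X$. It projects onto each of them, so its general point satisfies~\eqref{eq:v}.

\smallskip
Step 2. Put $w=Jv$ and $w^*=v^*I$. Since $Cv=XYv$ and $v^*C=-v^*YX$, we have
$$
w^*\widehat Uw=v^*(\lambda+YX)\,U\,(\lambda-XY)v.
$$
Applying~\eqref{eq:trace} with $N=vv^*$, we find
$$
w^*\widehat{q(X)}w=-v^*YX^2q(X)Yv=0,\qquad
w^*\widehat Yw=\lambda^2v^*Yv-v^*Y(XY)^2v=0.
$$
For $q=0$ there is nothing to say, and $w^*w=v^*(\lambda-C)v=0$. Hence $\dim W=2$ and $\ker w^*=\CC w$. We conclude that \emph{for each $(X,Y)\in\Gamma^\circ$, the operator $\widehat Y$ and all the operators $\widehat{q(X)}$ have a common eigenvector.}

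\smallskip
Step 3. We claim that there are $(X,Y)\in\Gamma$ and $w\ne0$ with
\begin{equation}\label{eq:eigen}
J(sX+tY)^mIw\in\CC w\qquad\text{for all } s,t\in\CC,\ m\geqslant0.
\end{equation}
Suppose that $\widehat Y$ is not scalar for some $(X,Y)\in\Gamma^\circ$. A general element of $SL_2$ keeps this pair in $\Gamma^\circ$. By Step~2, for general $(s,t)$ some eigenvector of $\widehat Y$ satisfies~\eqref{eq:eigen} for all $m$. As $\widehat Y$ has at most two eigenlines, one of them works for a Zariski dense set of $(s,t)$, and hence for all $(s,t)$.

Otherwise $\widehat Y$ is scalar on $\Gamma^\circ$, and so on $\Gamma$. Replacing $Y$ by $Y+q(X)$ shows that $\widehat{q(X)}$ is scalar on $\Gamma$ as well. Then any $w$ works.

\smallskip
Step 4. Let $V_d$ be the span of the vectors $uIw$, where $u$ is a word in $X,Y$ of length at most $d$. We show by induction that $JV_d\subset\CC w$. Interchanging two adjacent different letters in a word of length $d$ changes its value on $Iw$ by
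$$
\pm u_1Cu_2Iw=\pm\bigl(\lambda u_1u_2Iw-u_1I(Ju_2Iw)\bigr),
$$
and this vector lies in $V_{d-2}$ by the induction hypothesis. So $V_d$ is spanned by $V_{d-1}$ and the vectors $(sX+tY)^dIw$, and~\eqref{eq:eigen} completes the induction.

The subspace $\bigcup_dV_d$ is invariant and contains $Iw\ne0$. It is proper, because $J$ maps it into $\CC w\ne W$. This contradicts irreducibility.
\end{proof}

We turn to regular orbits, with no restriction on the defect. Let $D$ be the set of pairs with $X=\diag(x_1,\dots,x_n)$ and distinct $x_i$. Coordinates on $D$ are $x=(x_i)$, the diagonal $y=(y_i)$ of $Y$, and the matrix $C=[X,Y]=(c_{ij})$, which has zero diagonal. Indeed, $Y_{ij}=c_{ij}/(x_i-x_j)$ for $i\ne j$. Let $T$ be the diagonal torus. For distinct indices put
$$
B_{ij}=c_{ij}E_{ij}+c_{ji}E_{ji},\qquad \kappa_{ij}=c_{ij}c_{ji},\qquad t_{ijk}=c_{ij}c_{jk}c_{ki},
$$
where $E_{ij}$ are the matrix units. The sum $s_{ijk}=t_{ijk}+t_{ikj}$ is a principal $3\times3$ minor of $C$. The vector fields $\xi_{ij}(C)=[B_{ij},C]$ satisfy
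\begin{equation}\label{eq:xi}
\xi_{ij}\,c_{kj}=-c_{ki}c_{ij},\qquad \xi_{ij}\,\kappa_{jk}=t_{ikj}-t_{ijk}.
\end{equation}

\begin{lemma}\label{Slice}
Let $\Omega$ be a regular orbit and $\Sigma$ an irreducible component of the closure of $\Omega\cap D$ in $D$.

a) We have $\Sigma=\{(x,y,C)\in D: C\in Z\}$, where $Z$ is closed, irreducible and $T$-invariant, and all $\xi_{ij}$ are tangent to $Z$.

b) No $c_{ij}$ with $i\ne j$ vanishes identically on $Z$.

c) The variety $Z$ is invariant under conjugation by permutation matrices.
\end{lemma}

\begin{proof}
a) The torus $T$ preserves $\Sigma$. By interpolation, the shears $Y\mapsto Y+q(X)$ give all translations of $y$. Now take the flow $X\mapsto X+tY$ and conjugate it so that $X$ stays diagonal. The required infinitesimal conjugation is by $\sum_{i<j}B_{ij}/(x_i-x_j)^2$. Hence the spin Calogero--Moser field (cf.~\cite{GH})
$$
\xi=\sum_iy_i\partial_{x_i}-2\sum_{i\ne j}\frac{\kappa_{ij}}{(x_i-x_j)^3}\,\partial_{y_i}+\sum_{i<j}\frac{\xi_{ij}}{(x_i-x_j)^2}
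$$
is tangent to $\Sigma$. So are the fields $[\partial_{y_i},\xi]=\partial_{x_i}$, and $\Sigma$ has the stated form. The functions $(x_i-x_j)^{-2}$, $i<j$, are linearly independent, so each $\xi_{ij}$ is tangent to $Z$.

b) Draw an arrow $i\to j$ if $c_{ij}$ is not identically zero on $Z$. The graph is strongly connected, since $\Sigma$ contains an irreducible pair. By~\eqref{eq:xi}, arrows $k\to i\to j$ with $k\ne j$ force an arrow $k\to j$. So all arrows are present.

c) The matrix $B_{ij}$ is constant along the flow of $\xi_{ij}$, so this flow is conjugation by $\exp(tB_{ij})$. If $t^2\kappa_{ij}=-\pi^2/4$, this exponential is a monomial matrix representing the transposition $(ij)$. By b) such $t$ exists for general $C\in Z$. It remains to use $T$-invariance.
\end{proof}

The next lemma is a case of Crawley-Boevey's theorem \cite[Theorem~1.2]{CB1}: if a deformed preprojective algebra has a simple module of some dimension vector, then its variety of representations of that dimension vector is irreducible. We encode $\K$ by a quiver as in~\cite{CB2}.

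\begin{lemma}\label{Irred}
The variety $R(\K)$ is irreducible or empty.
\end{lemma}

\begin{proof}
Let $\prod_{j=1}^s(t-\mu_j)$ be the minimal polynomial of $C\in\K$. The ranks $n_j$ of the products $\prod_{i\leqslant j}(C-\mu_i)$ determine $\K$. Consider pairs $(X,Y)$ together with maps $a_j\colon\CC^{n_j}\to\CC^{n_{j-1}}$ and $b_j\colon\CC^{n_{j-1}}\to\CC^{n_j}$ such that
$$
[X,Y]-a_1b_1=\mu_1,\qquad b_ja_j-a_{j+1}b_{j+1}=\mu_{j+1}-\mu_j\quad(1\leqslant j<s).
$$
These are the representations of a deformed preprojective algebra. Take the open subset where $(X,Y)$ is irreducible, the $a_j$ are injective and the $b_j$ are surjective. Its points are simple modules, so it is irreducible or empty. It maps into $R(\K)$, because $\prod_{i\leqslant j}([X,Y]-\mu_i)=a_1\cdots a_jb_j\cdots b_1$. It maps onto $R(\K)$: use the images of these products, with $a_j$ the inclusions and $b_j=[X,Y]-\mu_j$.
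\end{proof}

Call a pair \emph{self-transposed} if it is conjugate to its \emph{transpose} $(X^\top,Y^\top)$. Transposition commutes with $G$, so this property is constant on orbits. The following lemma is essentially Artamkin's theorem~\cite{Art1}. We include a proof, since we also need its last assertion.

\begin{lemma}\label{Artamkin}
In $R(\K)$ there is at most one regular self-transposed orbit and at most one other regular orbit. If the latter exists, then $\K$ contains a matrix with zero diagonal and a nonzero principal $3\times3$ minor.
\end{lemma}

\begin{proof}
Let $\Omega\subset R(\K)$ be regular, and take $\Sigma$ and $Z$ as in Lemma~\ref{Slice}. Then $Z\cap\K$ is dense and open in $Z$. By Lemma~\ref{Slice}$c)$, either all the $s_{ijk}$ vanish identically on $Z$ or none does.

Suppose that they all vanish; this includes $n=2$. For general $C\in Z$ the ratios $\rho_{ij}=-c_{ij}/c_{ji}$ satisfy $\rho_{ij}\rho_{ji}=\rho_{ij}\rho_{jk}\rho_{ki}=1$. So $\rho_{ij}=d_j^2/d_i^2$ for some $d\in T$, and $dCd^{-1}$ is skew-symmetric. The corresponding $Y$ is symmetric, so $\Omega$ is self-transposed.

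At a skew-symmetric matrix with all $c_{ij}\ne0$, the $B_{ij}$ span $\mathfrak{so}_n$. Hence $Z$ contains the $SO_n$-orbit of this matrix, and by $T$-invariance its $O_n$-orbit. Similar skew-symmetric matrices are orthogonally similar. Thus $Z$ is the closure of $T\cdot(\K\cap\mathfrak{so}_n)$, and $\Sigma$ depends only on $\K$. Since $\Omega$ contains a dense open subset of $\Sigma$, there is only one such orbit.

Suppose now that no $s_{ijk}$ vanishes identically. Choose a smooth point $C$ of $Z\cap\K$ where all $c_{ij}$ and $s_{ijk}$ are nonzero. A self-transposed pair in $D$ has $C^\top=-dCd^{-1}$ with $d\in T$, whence $s_{ijk}=0$. So $\Omega$ is not self-transposed.

Equip $\K$ with the Kirillov--Kostant symplectic form. Up to sign, the Hamiltonian fields of the diagonal entries $c_{ii}$ generate the action of $T$, and that of $\kappa_{ij}$ is $\xi_{ij}$. These fields are tangent to $Z$. By~\eqref{eq:xi}, so are the Hamiltonian fields of the functions $t_{ijk}-t_{ikj}$.

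Let a tangent vector $\delta$ at $C$ annihilate all these functions, and write $\delta c_{ij}=\theta_{ij}c_{ij}$. Then
$$
\theta_{ij}+\theta_{ji}=0,\qquad(\theta_{ij}+\theta_{jk}+\theta_{ki})\,s_{ijk}=0.
$$
So $\theta_{ij}=\theta_i-\theta_j$, that is, $\delta$ is tangent to the $(n-1)$-dimensional orbit $T\cdot C$. Therefore $\dim Z\geqslant\dim\K-(n-1)$. On the other hand, $\dim T\cdot C=n-1$ implies that the matrices with zero diagonal form, near $C$, a smooth subvariety of $\K$ of codimension $n-1$. Thus $Z$ contains a neighbourhood of $C$ in this subvariety. It follows that $\overline\Omega$ contains a nonempty open subset of $R(\K)$. By Lemma~\ref{Irred}, $\Omega$ is dense in $R(\K)$, and there is only one such orbit.
\end{proof}

\begin{lemma}\label{Separate}
Let $P$ and $P'$ be regular pairs, possibly of different sizes. Suppose that $X$ and $X'$ have a common eigenvalue at every point $((X,Y),(X',Y'))$ of the orbit $\Omega$ of $(P,P')$. Then $P'$ is conjugate to $P$ or to its transpose.
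\end{lemma}

\begin{proof}
Take a general point of $\Omega$. Both spectra are simple there, and the number of common eigenvalues is locally constant. Diagonalize $X$ and $X'$ so that $x_1=x_1'$. By Lemma~\ref{Slice}$b)$, all off-diagonal entries of $Y$ and $Y'$ are nonzero.

The two eigenvalues remain equal under the deformation $X\mapsto X+t(Y+q(X))^k$. Differentiating in $t$, we get
$$
\bigl((Y+q(X))^k\bigr)_{11}=\bigl((Y'+q(X'))^k\bigr)_{11}.
$$
For $k=1$ this gives $y_1=y_1'$. For $k=3$ and $q(x_1)=0$, the part linear in $q$ reads
$$
\sum_{j\ne1}q(x_j)Y_{1j}Y_{j1}=\sum_{j\ne1}q(x'_j)Y'_{1j}Y'_{j1}.
$$
Hence $X$ and $X'$ have the same spectrum. By continuity their characteristic polynomials agree on all of $\Omega$. The same two identities, with any index in place of~$1$, now show that $y=y'$ and $\kappa_{ij}=\kappa'_{ij}$ on the part of $\Omega\cap(D\times D)$ where $x=x'$.

Apply the proof of Lemma~\ref{Slice}$a)$ to a component of this part through our point, renumbered so that $x=x'$. We get an irreducible closed variety $Z$ of pairs $(C,C')$, invariant under $T\times T$, to which the fields $\xi_{ij}+\xi'_{ij}$ are tangent. Since $\kappa_{ij}=\kappa'_{ij}$, the proof of Lemma~\ref{Slice}$c)$ shows that $Z$ is invariant under simultaneous permutations of indices.

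Differentiating $\kappa_{jk}=\kappa'_{jk}$ by means of~\eqref{eq:xi} gives $t_{ijk}-t_{ikj}=t'_{ijk}-t'_{ikj}$ on $Z$. Also $t_{ijk}t_{ikj}=\kappa_{ij}\kappa_{jk}\kappa_{ki}=t'_{ijk}t'_{ikj}$. Therefore
$$
t'_{ijk}=t_{ijk}\qquad\text{or}\qquad t'_{ijk}=-t_{ikj}.
$$
As $Z$ is irreducible and invariant under permutations, the same alternative holds on all of $Z$ and for all triples. Transposing $P$ replaces $C$ by $-C^\top$ and exchanges the alternatives, so we may assume the first. Then the ratios $\rho_{ij}=c'_{ij}/c_{ij}$ satisfy $\rho_{ij}\rho_{ji}=\rho_{ij}\rho_{jk}\rho_{ki}=1$. So our two pairs are conjugate by an element of $T$, and $P'$ is conjugate to $P$.
\end{proof}

The use of the Chinese remainder theorem in the next lemma is taken from~\cite{Kuy}.

\begin{lemma}\label{Dense}
Let $P_1,\dots,P_m$ be regular pairs with orbits $\Omega_1,\dots,\Omega_m$. Suppose that for $a\ne b$ the pair $P_a$ is conjugate neither to $P_b$ nor to its transpose. Then the orbit $\Omega$ of $(P_1,\dots,P_m)$ is dense in $\Omega_1\times\dots\times\Omega_m$.
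\end{lemma}

\begin{proof}
By Lemma~\ref{Separate}, the spectra of $X_1,\dots,X_m$ are pairwise disjoint on a dense open subset of $\Omega$. Fix an index $a$ and a polynomial $q$. At any point of this subset there is a polynomial $\tilde q$ with $\tilde q(X_a)=q(X_a)$ and $\tilde q(X_b)=0$ for $b\ne a$. Thus the shear $Y\mapsto Y+q(X)$, applied to the $a$th pair only, maps a dense subset of $\Omega$ into $\Omega$. So it preserves $\overline\Omega$. Conjugating by $(X,Y)\mapsto(Y,-X)$, we get the same for the other shears. Hence $\overline\Omega$ is invariant under $G^m$.
\end{proof}

We now recall the description of bundles by monads; see~\cite{Don} and \cite[Ch.~2]{Nak}. Let $[z:x:y]$ be coordinates on $\PP^2$, and let $\ell=\{z=0\}$. An \emph{ADHM datum} consists of $X,Y\in\End V$, $I\colon W\to V$ and $J\colon V\to W$ with $[X,Y]+IJ=0$, such that no proper invariant subspace contains $\im I$ and no nonzero one lies in $\ker J$. It defines a complex
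$$
V\otimes\OO(-1)\xrightarrow{\ \alpha\ }(V\oplus V\oplus W)\otimes\OO\xrightarrow{\ \beta\ }V\otimes\OO(1),
$$
$$
\alpha=(zX-x,\ zY-y,\ zJ),\qquad \beta(u,v,w)=-(zY-y)u+(zX-x)v+zIw.
$$
Its cohomology $E$ is a vector bundle with $c_1=0$, $c_2=\dim V$ and $E|_\ell=W\otimes\OO_\ell$. Every bundle trivialized on $\ell$ arises in this way. We have $H^0(E)=\ker I$ and $H^0(E^*)=(W/\im J)^*$. The bundle $E$ is nontrivial on the line $x=\mu z$ exactly when $\mu\in\spec X$; see \cite[Ch.~II, \S4.2]{OSS}.

Where $zX-x$ is invertible, each element of $E$ has a unique representative with $u=0$, and it is determined by $w$. We call this the \emph{first trivialization}. The second is defined by $v=0$ where $zY-y$ is invertible. In the chart $z=1$, the transition from the first to the second is
\begin{equation}\label{eq:g}
g(x,y)=1+J(Y-y)^{-1}(X-x)^{-1}I.
\end{equation}
Since $g\to1$ as $y\to\infty$, the first trivialization extends to each projective line $x=\mu z$ with $\mu\notin\spec X$. It is the unique trivialization of $E$ on this line that agrees with the given one on $\ell$. The same holds for the second trivialization and the lines $y=\mu z$. Hence $g$ depends only on the bundle and its trivialization on $\ell$, and is compatible with tensor operations.

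The next lemma is an explicit form of the birational action studied in \cite{Art2,Giz}.

\begin{lemma}\label{Cremona}
Let $q,r$ be polynomials with $r(X)$ invertible. The map $\varphi(x,y)=(x,r(x)y+q(x))$ carries the bundle $E$ of $(X,Y,I,J)$ to the bundle $E'$ of
$$
(X,\ r(X)Y+q(X),\ r(X)I,\ J).
$$
Each $\gamma\in G$, viewed as an automorphism of the plane, carries $E$ to the bundle of $(\gamma(X,Y),I,J)$.
\end{lemma}

\begin{proof}
The new quadruple is an ADHM datum, since the invariant subspaces do not change. Write
$$
r(X)Y+q(X)-\bigl(r(x)y+q(x)\bigr)=r(X)(Y-y)+(X-x)h,
$$
where $h$ is a polynomial in $X,x,y$. The maps $1$, $(u,v,w)\mapsto(u,r(X)v+hu,w)$ and $r(X)$ form an isomorphism of complexes over the affine plane. It induces $E\cong\varphi^*E'$ there, and this isomorphism is the identity in the first trivializations.

Let $F$ be the blow-up of $[0:0:1]$, ruled over $\PP^1$ by $x/z$. In homogeneous coordinates,
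$$
g=1+zJ(zY-y)^{-1}(X-x/z)^{-1}I.
$$
Over $\PP^1\setminus\spec X$, this function is regular and equal to $1$ along the exceptional curve. So the first trivialization extends to the whole part of $F$ over $\PP^1\setminus\spec X$. The same holds for $E'$.

The map $\varphi$ preserves the ruling and is biregular on $F$ near the fibres over $\spec X$. Choose a resolution $S$ of $\varphi\colon F\dashrightarrow F$ which does not change these fibres. By means of the first trivializations, our isomorphism between the pullbacks of $E$ and $E'$ extends to the part of $S$ over $\PP^1\setminus\spec X$. It is then defined off a finite set. Hence it extends to $S$, and so does its inverse.

Finally, $G$ is generated by the shears with $r=1$ and by $(X,Y)\mapsto(Y,-X)$. For the latter map the two complexes are identified by $(u,v,w)\mapsto(v,-u,w)$.
\end{proof}

\section{Main results}

\begin{theorem}\label{Main}
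a) If $\K$ has defect at most two, then $G$ acts infinitely transitively on $\M(\K)$. More generally, let $\K_1,\dots,\K_k$ have defect at most two, with $\K_i\ne\pm\K_j$ for $i\ne j$. Then every bijection between finite subsets of $\M(\K_1)\sqcup\dots\sqcup\M(\K_k)$ that preserves the class of the commutator is induced by an element of~$G$.

b) Let $E_1,\dots,E_m$ and $E'_1,\dots,E'_m$ be two lists, each consisting of pairwise non-isomorphic stable rank two bundles on $\PP^2$ with $c_1=0$. If $c_2(E_a)=c_2(E'_a)$ for all $a$, then a single Cremona transformation carries each $E_a$ to $E'_a$.

c) Let $\K$ be the class of $n\times n$ matrices of rank $\rho$ with square zero. If $\rho=3$ and $n=4k$ with $k\geqslant4$, then $\M(\K)$ contains a regular orbit and a non-regular orbit. If $\rho=6$, then it contains at least $\lfloor(n-21)/6\rfloor$ orbits.
\end{theorem}

\begin{proof}[Proof of a)]
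Step 1. Let $\K$ have defect at most two. All orbits in $R(\K)$ are regular by Lemma~\ref{Simple}. Transposition takes $R(\K)$ to $R(-\K)$. So if $\K\ne-\K$, no pair is self-transposed, and Lemma~\ref{Artamkin} gives transitivity.

Suppose that $\K=-\K$. Let $C\in\K$ have zero diagonal, with $\rk(C-\lambda)\leqslant2$. We check that its principal $3\times3$ minors vanish. This is clear if $\lambda=0$. If $\lambda\ne0$, the eigenspaces of $\lambda$ and $-\lambda$ both have dimension at least $n-2$, so $n\leqslant4$. For $n=2$ there are no such minors. For $n=3$ we have $\det C=\det(-C)$, so $\det C=0$. For $n=4$ we have $C^2=\lambda^2$, so the adjugate of $C$ is proportional to $C$ and has zero diagonal. By Lemma~\ref{Artamkin}, all pairs in $R(\K)$ are self-transposed and lie in one orbit.

\smallskip
Step 2. Take distinct points $P_1,\dots,P_m$ of the disjoint union. Suppose that $P_a$ is the transpose of $P_b$. Then both lie in the same $\M(\K_i)$, and $\K_i=-\K_i$. By Step~1 they are self-transposed, so $a=b$. Thus Lemma~\ref{Dense} applies, and the orbit of the tuple is dense in the corresponding product of the varieties $R(\K_i)$. The same holds for the image of the tuple under the given bijection. The two orbits have the same closure, so they coincide.
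\end{proof}

\begin{proof}[Proof of b)]
Step 1. By the Grauert--M\"ulich theorem \cite[Ch.~II, \S2.1]{OSS}, all $2m$ bundles are trivial on a general line, which we take as $\ell$. Let $(X,Y,I,J)$ be an ADHM datum of one of them, say $E$. Since $H^0(E)=0$ and $E\cong E^*$, the map $I$ is injective and $J$ is surjective. So $C=[X,Y]$ has rank two. The pair $(X,Y)$ determines $I$ and $J$ up to $GL(W)$, and hence it determines~$E$.

This pair is irreducible. Indeed, let $V'$ be a minimal nonzero invariant subspace. Then $JV'\ne0$, so $C|_{V'}\ne0$. By the theorem of Laffey and Guralnick \cite{Laf,Gur}, two matrices with a commutator of rank at most one are simultaneously triangularizable. Hence $C|_{V'}$ has rank two. So $V'$ contains $\im C=\im I$, and $V'=V$.

\smallskip
Step 2. Consider the pairs $(X_a,Y_a)$ of the first list. They are pairwise non-conjugate. They are regular by Lemma~\ref{Simple}, and self-transposed by Lemma~\ref{Artamkin}, since their commutators $C_a$ have rank two. By Lemmas~\ref{Dense} and~\ref{Slice}$b)$, we can apply an element of $G$ so that the $X_a$ have simple and pairwise disjoint spectra and all $\kappa_{ij}$ of each pair are nonzero.

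Replacing $Y_a$ by $r(X_a)Y_a$ replaces $C_a$ by $r(X_a)C_a$. In the coordinates of the $a$th pair,
$$
\tr\bigl((r(X_a)C_a)^2\bigr)=\sum_{i\ne j}r(x_i)r(x_j)\kappa_{ij}.
$$
This is a nonzero quadratic form in the values $r(x_i)$, so it equals $2$ at some point with nonzero coordinates. The spectra are disjoint, so one polynomial $r$ achieves this for all~$a$.

The new commutators have rank two, trace zero and trace of the square equal to two. Hence they are conjugate to $\diag(1,-1,0,\dots,0)$. The new pairs are irreducible. They are pairwise non-conjugate, because $Y_a$ is recovered by multiplying by $r(X_a)^{-1}$.

\smallskip
Step 3. Do the same with the second list. The class of each commutator now depends only on its size, which is $c_2$. By part a), an element of $G$ takes the first list of pairs to the second. By Lemma~\ref{Cremona}, each of our operations is realized by one Cremona transformation on all bundles of the list at once. Composing these transformations and their inverses gives the result.
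\end{proof}

\begin{proof}[Proof of c)]
Step 1. For $d\geqslant2$ and $k\geqslant2d$ we construct a bundle $E_{d,k}$ of rank $d$ with $c_2=k$. Let $A_1,\dots,A_k\in\End\CC^d$ be nonzero multiples of the matrix units in positions $(j,j+1)$, $j\in\mathbb Z/d$. Use each position at least twice, and choose the coefficients so that $\sum A_i=0$.

Write $A_i=u_iv_i$ as a column times a row. Let $J$ have columns $u_i$ and let $I$ have rows $v_i$. Then $C=-IJ$ has zero diagonal and rank $d$, and $C^2=0$ because $JI=0$. Its graph of nonzero entries is strongly connected. So any point $(x,y,C)\in D$ is a regular irreducible pair, and it gives an ADHM datum with
$$
J(X-x)^{-1}I=\sum_i\frac{A_i}{x_i-x}.
$$
In particular, $d=3$ and size $n$ give the required regular orbit for $\rho=3$.

\smallskip
Step 2. Consider the bundles
$$
\Sym^2E_{2,k}\qquad\text{and}\qquad E_{2,k}\otimes E_{3,k'}\qquad(k\geqslant4,\ k'\geqslant6),
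$$
where in the second case the two factors are built with disjoint spectra. They have ranks $3$ and $6$, and $c_2$ equal to $4k$ and $3k+2k'$. Let $(X,Y,I,J)$ be an ADHM datum of one of them.

By~\eqref{eq:g}, the function $f(x)=J(X-x)^{-1}I$ is the coefficient of $-y^{-1}$ in $g$ at $y=\infty$. As $g$ is compatible with tensor operations, $f$ is a sum of simple fractions with distinct poles. Its numerators are the images of the $A_i\in\mathfrak{sl}_2$ in $\End\Sym^2\CC^2$ in the first case. They are the operators $A_i\otimes1$ and $1\otimes A'_j$ in the second. In both cases they sum to zero and generate $\End W$. Hence $JI=0$, the map $I$ is injective and $J$ is surjective. So $[X,Y]$ has square zero and rank $\dim W$.

If $V'$ is an invariant subspace, then $IJV'\subset V'$. So $JV'$ is invariant under all $f(x)$, and it equals $0$ or $W$. By the definition of an ADHM datum, $V'=0$ or $V'=V$. Thus $(X,Y)$ is irreducible.

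\smallskip
Step 3. Let $\nu$ be the largest number of distinct eigenvalues of the first matrix on the orbit of $(X,Y)$. By Lemma~\ref{Cremona}, the bundle of $(\gamma(X,Y),I,J)$ for $\gamma\in G$ is the symmetric square, respectively the tensor product, of the transformed factors. On a line $x=\mu z$ it is nontrivial exactly when a factor is nontrivial. Hence $\nu=k$ in the first case and $\nu=k+k'$ in the second.

In the first case $\nu<4k$, so the orbit is not regular. In the second case, different solutions of $3k+2k'=n$ with $k\geqslant4$ and $k'\geqslant6$ give different values of $\nu$, and so different orbits. There are at least $\lfloor(n-21)/6\rfloor$ such solutions.
\end{proof}

\emph{Final remarks.}
Every class of matrices of size at most three has defect at most two. So Theorem~\ref{Main}$a)$ classifies all irreducible pairs of these sizes up to the action of $G$. The condition $\K_i\ne-\K_j$ there cannot be dropped, since transposition is a $G$-equivariant bijection $\M(\K)\to\M(-\K)$.

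In larger defect, Lemmas~\ref{Artamkin} and~\ref{Dense} still describe the action on tuples of regular pairs. We do not have a classification of the non-regular orbits.

\end{document}
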